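\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{assum}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ml}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ulin}{u^{\mathrm{lin}}}

\title[A universal grow-up law for damped waves]{A universal grow-up law for semilinear damped wave equations with arbitrary monotone nonlinearities}
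\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{semilinear damped wave equation, grow-up rate, logarithmic delay, spreading, Keller--Osserman criterion, Osgood criterion}
\subjclass[2020]{Primary 35L71, Secondary 35B40, 35B51}

\begin{document}

\begin{abstract}
We determine the growth of solutions to $u_{tt}-\Delta u+u_t=F(|u|)$ in dimensions $n\leqslant3$ for every nondecreasing locally Lipschitz $F$ with divergent Keller--Osserman integral. No convexity, doubling or regular variation is assumed. A growing solution with compactly supported data follows the equation $Y''+Y'=F(Y)$ with an explicit delay, which ranges from $O(1)$ to $\sqrt t$. We find the order of the delay for every $F$. Whenever $F$ is at least linear, we find the delay itself up to a bounded error, as in Bramson's theorem. For $n\leqslant2$ this describes every unbounded solution with such data, and it answers a question of W.~Chen [arXiv:2609.27862]. We also give necessary and sufficient conditions on $F$ for the delay to be bounded, for the front to attain the speed of light, and for the front to stay within bounded distance of the light cone.
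\end{abstract}

\maketitle

\section{Introduction}

This paper is about the large-time behavior of growing solutions to
\begin{align}\label{Problem}
\begin{cases}
u_{tt}-\Delta u+u_t=F(|u|),&(t,x)\in(0,\infty)\times\mb R^n,\\
(u,u_t)(0,x)=(u_0,u_1)(x),&x\in\mb R^n,
\end{cases}
\end{align}
where $n\in\{1,2,3\}$ and $F$ is nondecreasing. Our aim is a law for their size and shape that holds for all such $F$ at once.

For $F(s)=s^p$, small solutions of positive mass blow up when $p\leqslant1+\frac2n$, and small data give global solutions above this exponent \cite{LZ,TY,Zhang,Nishihara}. Ebert, Girardi and Reissig \cite{EGR} sharpened the threshold to a Dini condition on a modulus of continuity. Chen \cite{Chen} then treated general nondecreasing $F$ for $n\in\{1,2\}$ and found a third regime. Put $P(s):=\int_0^sF(r)\dd r$, and assume that both the Dini-type integral and the Keller--Osserman integral diverge:
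\begin{align}\label{Two-Integrals}
\int_0^1\frac{F(s)}{s^{2+\frac2n}}\dd s=\infty\ \ \text{and}\ \ \int_1^\infty\frac{\dd s}{\sqrt{1+P(s)}}=\infty.
\end{align}
By \cite[Theorem 2.10]{Chen}, integrable Sobolev data with $\int(u_0+u_1)\dd x>0$ then give a global solution for which $\inf_{|x|\leqslant\sqrt t}u(t,x)\to\infty$. If instead the second integral converges, the solution blows up. The rate of growth is left as an open problem in \cite[Remark 2.12]{Chen}:
\begin{center}
\emph{Are there matching upper and lower bounds for $\inf_{|x|\leqslant\sqrt t}u(t,x)$\\ in terms of $F$, without structural conditions on $F$ at infinity?}
\end{center}

Precise answers to questions of this kind are classical for parabolic equations. They include the spreading theory of Aronson and Weinberger \cite{AW}, Bramson's logarithmic delay \cite{Bramson} (see \cite{HNRR} for a proof by barriers), and the Hamilton--Jacobi asymptotics for sources of type $s(\log s)^\gamma$ \cite{SGKM,GV}. For damped waves, travelling fronts with bounded values have been studied in \cite{Hadeler,GR,BCN}. We know of no earlier result on the grow-up rate for \eqref{Problem}. There are two obstacles.
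\begin{itemize}
\item The obvious candidate for the rate is a solution $Y$ of $Y''+Y'=F(Y)$. In general it is not the right one, because the loss through spatial spreading accumulates over all times.
\item A general monotone $F$ may alternate between long plateaus and arbitrarily steep rises. There is then no limiting equation and no scaling. Replacing $F$ by a regular majorant or minorant may change the rate by far more than the effect we wish to measure.
\end{itemize}

We answer the question by using $Y$ as a clock and estimating the time $T(w,x)$ at which the level $Y(w)$ reaches the point $x$. In the equation for $T$, the nonlinearity enters only through $\lambda=Y''/Y'$, and it does so linearly. Formally, for small slopes, the lag $\phi=T-w$ obeys
\begin{align}\label{Effective}
\phi_w=\alpha(w)\Delta\phi-\frac{1-\alpha(w)}{2}|\nabla\phi|^2,\ \ \text{where}\ \ \alpha'+(1+2\lambda)\alpha=1.
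\end{align}
Thus a single number $\alpha\in[0,1]$ interpolates between the heat equation and the eikonal equation. The paraboloids that solve \eqref{Effective} have radius of curvature $B=\int(1-\alpha)$ and height $n\int\frac{\alpha}{B}$. Theorem~\ref{Thm-Rate} shows that this height is the true delay once $B$ is replaced by $B+\sqrt{1+t}$. The formal equation \eqref{Effective} plays no part in the proofs. We construct exact sub- and supersolutions instead. The main difficulty is that the level sets of the subsolution must pass from spacelike to timelike while $\lambda$ oscillates arbitrarily. We handle this with a corrector whose relaxation rate depends on the slope.

Comparison through the positivity of the fundamental solution goes back to Keller \cite{Keller}; see also \cite{CF}. The idea of setting aside part of the source to absorb the linear solution comes from \cite[Lemma 5.3]{Chen}. Equations like \eqref{Effective} are familiar from the phase dynamics of slowly varying waves \cite{HK}.

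\medskip
\paragraph{Notation.}
We write $\ml P:=\partial_t^2-\Delta+\partial_t$ and $\langle x\rangle:=(1+|x|^2)^{1/2}$. The symbol $*$ is convolution in space-time, and $\ind_{\ml C}$ is the indicator function of a set $\ml C$. Positive constants $c,C$ may depend on $n$, $F$ and the data. The relations $f\lesssim g$ and $f=O(g)$ stand for $f\leqslant Cg$ and $|f|\leqslant Cg$, and $f\approx g$ means $f\lesssim g\lesssim f$.

\section{Main results}

\begin{assum}[Nonlinearity]\label{Assum}
The function $F:[0,\infty)\to[0,\infty)$ is locally Lipschitz and nondecreasing, with $F(0)=0$ and $F(1)>0$. Moreover,
\begin{align*}
\ml K(s):=\int_0^s\frac{\dd r}{\sqrt{1+P(r)}}\to\infty\ \ \text{as}\ \ s\to\infty.
\end{align*}
\end{assum}

The condition $F(1)>0$ only excludes $F\equiv0$, since $u$ can be rescaled. Assumption~\ref{Assum} is in force throughout, and the data belong to $H^{N_n}\times H^{N_n-1}$ with $N_n:=1+\lfloor\frac n2\rfloor$. Let $\ulin$ be the linear solution and let $K$ be the forward fundamental solution of $\ml P$.

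\begin{defn}[Solution and grow-up]
The solution of \eqref{Problem} is the unique continuous function $u\in\ml C([0,\infty),L^\infty)$ such that
\begin{align}\label{Duhamel}
u=\ulin+K*\big(\ind_{\{t>0\}}F(|u|)\big).
\end{align}
We say that $u$ \emph{grows up} if $u(t,\cdot)\to+\infty$ locally uniformly as $t\to\infty$.
\end{defn}

Existence is recalled in Section~\ref{Sec-Comparison}. In the setting of \cite{Chen}, $u$ is the mild Sobolev solution, and it grows up under \eqref{Two-Integrals} and the positive mass condition. In fact no condition near zero and no sign condition are needed for what follows.

\begin{theorem}[Dichotomy]\label{Thm-Dichotomy}
Let $n\in\{1,2\}$. Every solution of \eqref{Problem} is either bounded on $[0,\infty)\times\mb R^n$ or grows up.
\end{theorem}

\subsection{The grow-up law}

Set $F_*(s):=F(\max\{s,1\})$ for $s\in\mb R$, and let $Y$ solve
\begin{align}\label{Clock}
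Y''+Y'=F_*(Y)\ \ \text{with}\ \ Y(0)=Y'(0)=0.
\end{align}
This function is global and increases to infinity. We denote its inverse by $\Psi:[0,\infty)\to[0,\infty)$. Define
\begin{align}\label{Alpha}
\alpha(t):=\frac{1}{Y'(t)^2}\int_0^t\ee^{s-t}Y'(s)^2\dd s,\qquad B(t):=\int_0^t\big(1-\alpha(s)\big)\dd s,\qquad \ell(t):=B(t)+\sqrt{1+t}.
\end{align}
We shall see that $0<\alpha<1$ for $t>0$. The \emph{delay function} and the error function are
\begin{align}\label{Delay}
D(t):=\int_0^t\frac{\alpha(s)}{\ell(s)}\dd s\ \ \text{and}\ \ E(t):=1+\int_0^t\frac{\sqrt{1+s}}{\ell(s)^2}\dd s.
\end{align}
All these functions depend only on $F$. They satisfy $D(t)\leqslant2\sqrt{1+t}$ and $E\lesssim1+D$.

\begin{theorem}[Grow-up law]\label{Thm-Rate}
Let $n\in\{1,2,3\}$ and let $u$ grow up. The following bounds hold for all large $t$, uniformly for $|x|\leqslant\sqrt t$.
\begin{enumerate}[label=\textup{(\roman*)}]
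\item For arbitrary data,
\begin{align*}
t-nD(t)-\frac{|x|^2}{2\ell(t)}-CE(t)\leqslant\Psi\big(u(t,x)\big)\leqslant t+C.
\end{align*}
\item For compactly supported data,
\begin{align}\label{Law}
u(t,x)=Y\Big(t-nD(t)-\frac{|x|^2}{2\ell(t)}+O\big(E(t)\big)\Big)
\end{align}
and
\begin{align}\label{Matching}
Y\big(t-C-CD(t)\big)\leqslant u(t,x)\leqslant Y\big(t+C-cD(t)\big).
\end{align}
\end{enumerate}
\end{theorem}

Thus $\Psi(u)=t+O(\sqrt t)$ for every $F$ and every growing solution, and \eqref{Matching} gives the exact order of the correction. The formula \eqref{Law} identifies the correction itself unless $F$ is well below linear.

\begin{coro}[Exact delay]\label{Coro-Exact}
Let $u$ grow up and have compactly supported data. The following statements hold uniformly for $|x|\leqslant\sqrt t$ as $t\to\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $B(t)/\sqrt t\to\infty$, then
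\begin{align*}
\Psi\big(u(t,x)\big)=t-\big(n+o(1)\big)D(t)-\frac{|x|^2}{2\ell(t)}+O(1).
\end{align*}
\item If $\liminf_{s\to\infty}F(s)/s>0$, then
\begin{align}\label{Bramson}
u(t,x)=Y\Big(t-n\int_1^t\frac{\alpha(s)}{B(s)}\dd s+O(1)\Big).
\end{align}
\item One has $u(t,x)=Y(t+O(1))$ if and only if
\begin{align}\label{New-Integral}
\ml J(F):=\int_1^\infty\frac{\dd s}{F(s)\,\ml K(s)}<\infty.
\end{align}
The sufficiency of \eqref{New-Integral} does not require compact support.
\end{enumerate}
\end{coro}

\begin{remark}
The equation is invariant under time translation, so a bounded shift in the argument of $Y$ cannot be removed by any formula that depends on $F$ alone. For superlinear $F$ such a shift changes $Y$ by an unbounded factor. This is why matching bounds must be stated in terms of the clock. We do not prove that the bounded term in \eqref{Bramson} converges, and when $B(t)\lesssim\sqrt t$ we determine the delay only up to constant factors. The restriction $n\leqslant3$ comes from the positivity of $K$.
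\end{remark}

\subsection{The position of the front}

The next result describes $u$ outside the diffusion scale.

\begin{theorem}[Spreading]\label{Thm-Front}
Let $n\in\{1,2,3\}$, let $u_0,u_1\in\ml C_c^\infty$, and let $u$ grow up. All limits below are uniform as $t\to\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\sup_{s>0}F(s)/s<\infty$, then $u\to0$ on $\{|x|\geqslant ct\}$ for some $c<1$. Otherwise $u\to\infty$ on $\{|x|\leqslant ct\}$ for every $c<1$.
\item If $\int_1^\infty\frac{\dd s}{F(s)}<\infty$, then $u\to\infty$ on $\{|x|\leqslant t-C\}$ for some $C$. Otherwise $u\to0$ on $\{|x|\geqslant t-C\}$ for every $C$.
\item If $F(s)/s\to\infty$ as $s\to\infty$, then
\begin{align*}
\Psi\big(|u(t,x)|\big)=\sqrt{t^2-|x|^2}+o(t)\ \ \text{on}\ \ \{|x|\leqslant t\}.
\end{align*}
\end{enumerate}
\end{theorem}

The Osgood integral in (ii) decides blow-up for $y'=F(y)$. For the damped wave equation it decides instead whether the front keeps up with the light cone. Part (iii) shows that, for superlinear $F$, the limit shape is Lorentz invariant in spite of the damping.

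\subsection{Thresholds and examples}

Together with the criterion of \cite{Chen}, the results give four distinct thresholds at infinity.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
Phenomenon & Criterion & Borderline growth\\
\hline
The front attains speed one & $\sup F(s)/s=\infty$ & $s$\\
The delay is bounded & $\ml J(F)<\infty$ & $s(\log\log s)^2$\\
The front stays near the light cone & $\int^\infty\dd s/F(s)<\infty$ & $s\log s$\\
Blow-up in finite time \cite{Chen} & $\ml K(\infty)<\infty$ & $s(\log s)^2$\\
\hline
\end{tabular}
\end{center}
In the examples, $u$ grows up, the data have compact support, and $|x|\leqslant\sqrt t$.

\begin{example}[Linear tail]
Let $F(s)=\frac{s^2}{1+s}$ and $\mu:=\frac{\sqrt5-1}{2}$. Since $F_*(s)-s$ is bounded on $[0,\infty)$, we have $Y=C\ee^{\mu t}+O(1)$ and $Y'=C\mu\ee^{\mu t}+O(1)$. Hence $\alpha=\frac1{1+2\mu}+O(\ee^{-\mu t})$. The delay in \eqref{Bramson} is $\frac n{2\mu}\log t+O(1)$, that is,
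\begin{align*}
u(t,x)\approx t^{-\frac n2}\ee^{\mu t}.
\end{align*}
\end{example}

\begin{example}[Logarithmic tails]
If $F(s)\approx s(\log s)^\gamma$ for large $s$, with $0<\gamma\leqslant2$, then $\ml J(F)<\infty$ and $u=Y(t+O(1))$. This covers the last two examples in \cite[Remark 2.8]{Chen} and, for these $\gamma$, the oscillating tails in \cite[Appendix A.3]{Chen}. If $F(s)\approx s(\log\log s)^\gamma$ with $\gamma>0$, then $\ml K(s)\approx\log s\,(\log\log s)^{-\gamma/2}$, and the delay is bounded exactly when $\gamma>2$.
\end{example}

\begin{example}[Sublinear tails]
Let $F(s)\approx s^\gamma$ for large $s$, with $0\leqslant\gamma<1$. Then $Y'\leqslant F_*(Y)$ grows at most polynomially. Integrating the second identity in \eqref{Alpha-ODE} below gives $B\leqslant C+2\log Y'\lesssim\log t$. The delay therefore has exact order $\sqrt t$.
\end{example}

\section{Com\-par\-i\-son and ignition}\label{Sec-Comparison}

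\subsection{The positive kernel}

Since $\ml P+\frac14=\ee^{-t/2}(\partial_t^2-\Delta)\ee^{t/2}$, the forward fundamental solution $W$ of $\ml P+\frac14$ is $\ee^{-t/2}$ times that of the wave operator. It is nonnegative for $n\leqslant3$, and
\begin{align}\label{Resolvent}
K=W+\tfrac14W*K=\sum_{j\geqslant1}4^{1-j}W^{*j}\geqslant0.
\end{align}
At time $t>0$, $K$ is a radial measure on $\{|x|\leqslant t\}$ of mass $1-\ee^{-t}$. Its projection onto any line is the one-dimensional kernel
\begin{align}\label{Marginal}
k_1(t,z)=\tfrac12\ee^{-t/2}I_0\big(\tfrac12\sqrt{t^2-z^2}\big)\ind_{\{|z|<t\}},
\end{align}
where $I_0$ is the modified Bessel function. In particular, $\sup_zk_1(t,z)\to0$ as $t\to\infty$.

The Fourier multipliers acting on $u_0$ and $u_1$ are bounded by $C$ and $C\langle\xi\rangle^{-1}$; see the proof of \cite[Lemma 4.2]{Chen}. They tend to zero for $\xi\neq0$. Since $N_n>\frac n2$, dominated convergence gives
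\begin{align}\label{Linear}
L:=\sup|\ulin|<\infty\ \ \text{and}\ \ \|\ulin(t,\cdot)\|_{L^\infty}\to0.
\end{align}

We use the following principle repeatedly. Let $\ml C$ be a measurable set that meets each backward light cone in a bounded set, and let $v_1,v_2$ be locally bounded. Then
\begin{align}\label{Gronwall}
v_1-v_2\leqslant K*\Big(\ind_{\ml C}\big(F_*(v_1)-F_*(v_2)\big)_+\Big)\ \text{on}\ \ml C\ \ \Rightarrow\ \ v_1\leqslant v_2\ \text{on}\ \ml C,
\end{align}
where the inequalities hold almost everywhere. Indeed, on a backward cone we have $(F_*(v_1)-F_*(v_2))_+\leqslant C(v_1-v_2)_+$. Gronwall's inequality then applies to the essential supremum of $\ind_{\ml C}(v_1-v_2)_+$ over the time slices.

The energy identity for \eqref{Clock} gives $Y'^2\leqslant2\int_0^YF_*$. Hence $Y$ is global by Assumption~\ref{Assum}. It tends to infinity because $Y'\geqslant F(1)(1-\ee^{-t})$. Choose $C$ with $Y(C)\geqslant L$. Since $Y'(C)\geqslant0$, the function $v=Y(t+C)$ satisfies $v\geqslant L+K*(\ind_{\{t>0\}}F_*(v))$. By \eqref{Gronwall},
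\begin{align}\label{Crude}
|u(t,x)|\leqslant Y(t+C).
\end{align}
This a priori bound and the contraction principle in $L^\infty$ give the global solution of \eqref{Duhamel}.

Call $v\in\ml C^{1,1}_{\mathrm{loc}}(\mb R^{1+n})$ \emph{admissible} if its support meets each backward light cone in a compact set. Such a function satisfies $v=K*\ml Pv$.

\begin{lemma}[Comparison with barriers]\label{Lemma-Barrier}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that, for some $a\geqslant1$ and $b\geqslant0$,
\begin{align}\label{Cone}
u\geqslant1\ \ \text{on}\ \ \{t\geqslant b+a\langle x\rangle\}.
\end{align}
There is $b'$ with the following property. If $v$ is admissible, its support $\ml C$ lies in $\{t\geqslant b'+a|x|\}$, and $\ml Pv\leqslant F_*(\max\{v,u\})$ on $\ml C$, then $v\leqslant u$ on $\ml C$.
\item Suppose that the data have compact support. There is $b\in\mb R$ with the following property. If $v$ is admissible, $\ml Pv\geqslant0$ everywhere, and $\ml Pv\geqslant F_*(v)$ on $\{t>b+|x|\}$, then $|u|\leqslant v$ for $t\geqslant0$.
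\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $\tau\geqslant1$, the function $z=\chi\big((t-b-a\langle x\rangle)/\tau\big)$ is admissible. It satisfies $|\ml Pz|\leqslant C_a\tau^{-1}\ind_{\ml S}$, where $\ml S:=\{0<t-b-a\langle x\rangle<\tau\}$. We fix $\tau$ so large that $F(1)\tau\geqslant C_aL$. Then
\begin{align}\label{Shell}
F(1)\,K*\ind_{\ml S}\geqslant L\ \ \text{on}\ \ \{t\geqslant b+\tau+a\langle x\rangle\}.
\end{align}

For (i), take $b'=b+\tau+a$. The sets $\ml S$ and $\ml C$ are disjoint, and $u\geqslant1$ on both. Hence \eqref{Duhamel} and \eqref{Shell} give $u\geqslant K*(\ind_{\ml C}F_*(u))$ on $\ml C$. We subtract this from $v=K*\ml Pv$ and apply \eqref{Gronwall}.

For (ii), let $u$ vanish outside $\ml C:=\{t\geqslant0,\ |x|\leqslant t+\rho\}$, and take $a=1$ and $b=-\tau-\rho-1$. The sets $\ml S$ and $\ml C$ are again disjoint, and both lie in $\{t>b+|x|\}$. On $\ml C$ we obtain
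\begin{align*}
v\geqslant L+K*\big(\ind_{\ml C}F_*(v)\big)\ \ \text{and}\ \ |u|\leqslant L+K*\big(\ind_{\ml C}F_*(|u|)\big),
\end{align*}
so \eqref{Gronwall} applies. Outside $\ml C$ we use $v\geqslant0$.
\end{proof}

\subsection{Ignition}

\begin{lemma}[Spreading at a positive speed]\label{Lemma-Ignition}
There are $\tau,\rho_0>0$ such that \eqref{Cone} holds for some $a,b$ whenever $u\geqslant1$ on a cylinder $[t_0,t_0+\tau]\times\{|x-x_0|\leqslant\rho_0\}$ with $t_0\geqslant0$.
\end{lemma}

\begin{proof}
We may assume $x_0=0$. Choose $\tau\geqslant2$ so large that $\tau F(1)\geqslant8(L+1)$ and $\int_2^\infty k_1(t,z)\dd z\geqslant\frac14$ for $t\geqslant\frac\tau2$. Put $\rho_0=2\tau^2$.

Suppose that $u\geqslant1$ on $[t_0,t_0+\tau]\times\{|x|\leqslant\rho\}$, where $\rho\geqslant\rho_0$. Let $t\in[t_0+\tau,t_0+2\tau]$ and $x=|x|e$, with $|e|=1$ and $|x|\leqslant\rho+1$. If $|z|\leqslant2\tau$ and $z\cdot e\geqslant2$, then
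\begin{align*}
|x-z|^2\leqslant(\rho+1)(\rho-3)+4\tau^2\leqslant\rho^2.
\end{align*}
In \eqref{Duhamel} we keep only these displacements $z$ and the source times in $[t_0,t_0+\frac\tau2]$. This gives $u(t,x)\geqslant-L+\frac\tau8F(1)\geqslant1$. So the radius increases by one in each period of length $\tau$, and \eqref{Cone} follows by induction.
\end{proof}

In particular, every solution that grows up satisfies \eqref{Cone}.

\begin{prop}[Unbounded solutions ignite]\label{Prop-Ignite}
If $n\in\{1,2\}$ and $u$ is unbounded, then \eqref{Cone} holds for some $a,b$.
\end{prop}

\begin{proof}
Put $f:=\ind_{\{t>0\}}F(|u|)$, $z:=K*f$ and $g:=f+\frac z4$. By \eqref{Resolvent}, we have $z=W*g\geqslant\frac14W*z$, and hence $z\geqslant\frac1{16}W^{*3}*g$. The iterated kernel is the Riesz kernel \cite{Riesz}
\begin{align*}
W^{*3}=c\,\ee^{-t/2}(t^2-|x|^2)_+^{\frac{5-n}{2}}\ind_{\{t>0\}},
\end{align*}
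which is continuous and positive inside the forward cone. Suppose that the integrals of $g$ over unit space-time cubes are unbounded. Then $z\geqslant L+1$ on a cylinder of the size required in Lemma~\ref{Lemma-Ignition}, placed at a fixed position in the future of a suitable cube. That lemma gives the claim.

It remains to exclude the case in which these integrals are bounded. By Assumption~\ref{Assum}, there are arbitrarily large $s$ with $F(s)\leqslant s^{9/8}$. For such an $s$, consider the first time at which $\|u(t,\cdot)\|_{L^\infty}=s$. Up to this time $g\lesssim s^{9/8}$, so the $L^5$ norm of $g$ on each unit cube is $O(s^{9/10})$. For $n\leqslant2$, the $L^{5/4}$ norms of $W$ over the cubes of the unit lattice are summable. H\"older's inequality gives $s\leqslant L+Cs^{9/10}$, which is false for large $s$.
\end{proof}

\section{Barriers with prescribed level sets}\label{Sec-Barriers}

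\subsection{The scalar coefficients}

We write the argument of $Y$ as $w$ and set
\begin{align*}
\lambda:=\frac{Y''}{Y'},\qquad\sigma:=\frac{Y''}{F_*(Y)}=1-\frac{Y'}{F_*(Y)}=\frac{\lambda}{1+\lambda},\qquad\beta:=1-\alpha.
\end{align*}
Since $F_*(Y)$ is nondecreasing, $\sigma'\geqslant-\sigma$ almost everywhere. Together with $\sigma(0)=1$, this gives
\begin{align}\label{One-Sided}
\ee^{-w}\leqslant\sigma(w)\ \ \text{and}\ \ \sigma(s)\leqslant\ee^{w-s}\sigma(w)\ \ \text{for}\ \ 0\leqslant s\leqslant w.
\end{align}
Thus $\lambda$ may rise abruptly, but it cannot fall abruptly. This is the only regularity of $\lambda$ that enters our estimates. In particular $Y''>0$, so $0<\alpha<1$ for $w>0$. Differentiating \eqref{Alpha}, we obtain
\begin{align}\label{Alpha-ODE}
\alpha'+(1+2\lambda)\alpha=1\ \ \text{and}\ \ \beta'+\beta=2\lambda\alpha.
\end{align}
Near $w=0$ we have $Y'=F(1)(1-\ee^{-w})$. Hence $\alpha$ is smooth there, with $\alpha(0)=0$.

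For $1\leqslant r\leqslant2$, define
\begin{align*}
J_r(w):=\int_0^w\ee^{-r(w-s)}\beta(s)\dd s\ \ \text{and}\ \ \beta_r:=\beta+(r-1)J_r'=r\beta-r(r-1)J_r.
\end{align*}
A direct computation gives
\begin{align}\label{Beta-r}
\beta_r'=r(2\lambda\alpha-\beta_r)\ \ \text{with}\ \ \beta_r(0)=r,\qquad\text{and hence}\ \ 0\leqslant\beta_r\leqslant r\beta.
\end{align}
So $\beta_r$ is a version of $\beta$ that relaxes at rate $r$, and its primitive differs from $B$ by a bounded function.

\begin{lemma}[Pointwise bounds]\label{Lemma-Scalar}
Put $\Lambda:=\sqrt\sigma$, so that $\Lambda\leqslant\min\{1,\sqrt\lambda\}$. Then $\beta\lesssim\Lambda$ and $\beta_2\lesssim\lambda$. For each $k\geqslant0$, we also have $|\partial_r^kJ_r|+|\partial_r^kJ_r'|\lesssim\Lambda$, uniformly for $1\leqslant r\leqslant2$.
\end{lemma}

\begin{proof}
Let $I_j:=[w-j-1,w-j]\cap[0,w]$. By \eqref{Alpha-ODE}, $\int_{I_j}2\lambda\alpha\leqslant2$. If $\ee^{j+1}\sigma(w)\leqslant\frac12$, then \eqref{One-Sided} gives $\lambda\leqslant2\sigma\leqslant2\ee^{j+1}\sigma(w)$ on $I_j$. In all cases,
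\begin{align*}
\int_{I_j}2\lambda\alpha\lesssim\min\{1,\ee^j\sigma(w)\}.
\end{align*}
Solving \eqref{Beta-r}, we find
\begin{align*}
\beta_r(w)\lesssim\ee^{-rw}+\sum_{j\geqslant0}\ee^{-rj}\min\{1,\ee^j\sigma(w)\}.
\end{align*}
This is $O(\sqrt\sigma)$ for $r=1$ and $O(\sigma)$ for $r=2$. The last assertion follows from $\beta(s)\lesssim\ee^{(w-s)/2}\Lambda(w)$ and $J_r'=\beta-rJ_r$.
\end{proof}

\begin{lemma}[The delay and error functions]\label{Lemma-DE}
One has $t\leqslant\ell(t)(1+D(t))$ and
\begin{align*}
E(t)\leqslant\int_0^t\frac{\sqrt{1+s}}{\ell(s)}\dd D(s)+C\sqrt{1+D(t)}\lesssim1+D(t).
\end{align*}
\end{lemma}

\begin{proof}
Since $\ell$ is increasing, $t=\int_0^t\alpha+B(t)\leqslant\ell(t)D(t)+\ell(t)$. Now insert $1=\alpha+\beta$ in the integral defining $E$. The part with $\alpha$ is the displayed integral. In the part with $\beta$, we use $1+s\leqslant2\ell(s)(1+D(t))$ and $\int_0^\infty\beta\ell^{-3/2}\leqslant\int_0^\infty B'(1+B)^{-3/2}\leqslant2$.
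\end{proof}

\subsection{The equation for the level sets}

Extend $Y$ by zero to $w<0$. For a $\ml C^2$ function $w=w(t,x)$, the composition $v=Y(w)$ is of class $\ml C^{1,1}_{\mathrm{loc}}$. On $\{w>0\}$ it satisfies
\begin{align}\label{Phase}
\ml Pv-F_*(v)=Y'(w)\Big[w_{tt}-\Delta w+w_t-1+\lambda(w)\big(w_t^2-|\nabla w|^2-1\big)\Big].
\end{align}

Let $T\in\ml C^2([0,\infty)\times\mb R^n)$ be bounded below, and suppose that $\psi:=1-T_w$ satisfies $|\psi|\leqslant\frac18$. For $t\geqslant T(0,x)$, define $w(t,x)$ by $T(w,x)=t$. We call
\begin{align*}
v(t,x):=Y\big(w(t,x)\big)\ \ \text{for}\ \ t\geqslant T(0,x),\qquad v(t,x):=0\ \ \text{otherwise},
\end{align*}
the \emph{barrier associated with $T$}. It is admissible. With $\gamma:=(1-\psi)^{-1}$, implicit differentiation gives $w_t=\gamma$, $\nabla w=-\gamma\nabla T$ and
\begin{align*}
w_{tt}-\Delta w=\gamma^3(1-|\nabla T|^2)\psi_w+2\gamma^2\nabla T\cdot\nabla\psi+\gamma\Delta T.
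\end{align*}
Hence $\ml Pv-F_*(v)=Y'\gamma^3\ml R$ on $\{w>0\}$, where
\begin{align}\label{Residual}
\ml R:={}&(1-|\nabla T|^2)\psi_w+2(1-\psi)\nabla T\cdot\nabla\psi\notag\\
&+(1-\psi)^2(\psi+\Delta T)+\lambda(1-\psi)\big(2\psi-\psi^2-|\nabla T|^2\big).
\end{align}

Our ansatz has the following ingredients. Let $\Phi$ and $r$ be smooth radial functions of $\xi\in\mb R^n$, and put
\begin{align*}
\theta:=|\nabla\Phi|,\qquad H:=\xi\cdot\nabla\Phi-\Phi,\qquad\varrho:=\min\{|\xi|,1\}.
\end{align*}
We assume that
\begin{align}\label{Shape}
\theta\approx\varrho,\qquad H\approx\varrho^2,\qquad H\leqslant\tfrac1{32},\qquad|\Delta\Phi-n|\lesssim\varrho^2,\qquad(1+|\xi|)|\nabla H|\lesssim\varrho.
\end{align}
We also assume that $1\leqslant r\leqslant2$ and $r(0)=1$, and that either $r\equiv1$ or both $r$ and $H$ are constant for $|\xi|\geqslant1$. Let $\kappa,\nu,R,S$ be functions of $w$, and let $\omega$ be a constant. With $h:=1/R$, we require
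\begin{align}\label{Modulation}
R'=\beta+\kappa h,\qquad S'=\nu\alpha h+\omega h^2,\qquad S(0)=0,\qquad|\kappa|+|\nu|+R(|\kappa'|+|\nu'|)\leqslant C_0.
\end{align}
Finally, we set
\begin{align}\label{Ansatz}
T(w,x):=w+S(w)+R(w)\Phi(\xi)-G(w,\xi),\ \ \text{where}\ \ \xi=\frac{x}{R(w)},\ \ G:=(r-1)J_rH.
\end{align}
Here and below, $J_r$ and $\beta_r$ are evaluated at $r=r(\xi)$, and a prime denotes the derivative in $w$ at fixed $r$.

\begin{lemma}[Expansion of the residual]\label{Lemma-Expansion}
There is $R_*$, depending only on $F,\Phi,r,C_0$, with the following property. If $R\geqslant\max\{R_*,|\omega|\}$ on $[0,\infty)$, then $|\psi|\leqslant\frac18$ and
\begin{align}\label{Expansion}
\ml R=\ml Q+h(\Delta\Phi+\kappa H-\nu)-\omega h^2\ml M+O(\ml E).
\end{align}
Here $\ml M\geqslant\frac14(1+\lambda)$, the error is $\ml E:=(\lambda+\Lambda)\varrho^2h+(1+\lambda)h^2$, and, with $\psi_0:=\beta_rH$,
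\begin{align}\label{Q}
\ml Q:=\psi_0\big[(1-\psi_0)^2-r(1-\theta^2)\big]+\lambda\big[2r(1-\theta^2)\alpha H+(1-\psi_0)(2\psi_0-\psi_0^2-\theta^2)\big].
\end{align}
The implicit constant is independent of $\omega$ and $R(0)$.
\end{lemma}

\begin{proof}
\noindent\textbf{Step 1. Derivatives of $T$.}
We have $r-1=O(|\xi|^2)$. By Lemma~\ref{Lemma-Scalar}, the $\xi$-derivatives of $G$ and $G_w$ of order $k\in\{1,2\}$ are therefore $O(\Lambda\varrho^{4-k})$. They vanish for $|\xi|\geqslant1$. The same lemma and \eqref{Alpha-ODE}, \eqref{Beta-r}, \eqref{Modulation} give
\begin{align*}
|\alpha'|+|\beta_r'|\lesssim\lambda+\Lambda,\qquad|R'|\lesssim1,\qquad|R''|\lesssim\lambda+\Lambda+h^2,\qquad|\psi_0|+(1+|\xi|)\varrho|\nabla_\xi\psi_0|\lesssim\Lambda\varrho^2.
\end{align*}
Since $\partial_w(R\Phi(x/R))=-R'H$ and $G_w=(\beta_r-\beta)H$, we obtain
\begin{align*}
\psi=\psi_0+\psi_1-\omega h^2,\ \ \text{where}\ \ \psi_1:=h(\kappa H-\nu\alpha)-R'h\,\xi\cdot\nabla_\xi G=O(h).
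\end{align*}
As $0\leqslant\psi_0\leqslant2H\leqslant\frac1{16}$, this gives $|\psi|\leqslant\frac18$ for large $R_*$. At fixed $x$ we have $\partial_w\xi=-R'h\xi$. Using also $|\omega|h\leqslant1$, we find
\begin{align*}
\psi_w&=\beta_r'H-\nu h\alpha'+O(\ml E),&\nabla\psi&=O(\Lambda\varrho h+h^2),\\
\nabla T&=\nabla\Phi+O(\Lambda\varrho^3h),&\Delta T&=h\Delta\Phi+O(h^2).
\end{align*}

\smallskip
\noindent\textbf{Step 2. The first line of \eqref{Residual}.}
The second term is $O(\ml E)$. Since $\theta^2h\alpha'=O(\ml E)$, the first term equals
\begin{align*}
(1-\theta^2)\beta_r'H-\nu h\alpha'+O(\ml E).
\end{align*}

\smallskip
\noindent\textbf{Step 3. The second line of \eqref{Residual}.}
Regard this line as a polynomial in $\psi$. If $|\psi|\leqslant\frac18$ and $|\Delta T|\leqslant\frac1{16}$, its derivative satisfies
\begin{align*}
(1-\psi)(1-3\psi-2\Delta T)+\lambda\big(2-6\psi+3\psi^2+|\nabla T|^2\big)\geqslant\tfrac14(1+\lambda).
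\end{align*}
By the mean value theorem, the summand $-\omega h^2$ in $\psi$ contributes $-\omega h^2\ml M$. At $\psi=\psi_0+\psi_1$, the two terms of this line are
\begin{align*}
&(1-\psi_0)^2\psi_0+h(\kappa H-\nu\alpha+\Delta\Phi)+O(\ml E),\\
&\lambda(1-\psi_0)(2\psi_0-\psi_0^2-\theta^2)-2\lambda\nu h\alpha+O(\ml E).
\end{align*}

By \eqref{Alpha-ODE}, the terms containing $\nu$ add up to $-\nu h(\alpha'+\alpha+2\lambda\alpha)=-\nu h$. By \eqref{Beta-r}, the terms without $h$ add up to $\ml Q$.
\end{proof}

\subsection{Construction of the barriers}

Set
\begin{align*}
\Gamma(w,x):=D(w)+\frac{|x|^2}{\ell(w)+|x|}.
\end{align*}

\begin{prop}[Sub- and supersolutions]\label{Prop-Barriers}
For each $a\geqslant1$ there are functions $T^\pm$ whose associated barriers $v^\pm$ satisfy
\begin{align*}
\ml Pv^-\leqslant F_*(v^-)\ \ \text{for}\ \ t>T^-(0,x),\qquad\ml Pv^+\geqslant F_*(v^+)\ \ \text{for}\ \ t>T^+(0,x).
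\end{align*}
Moreover, $T^-(0,x)\geqslant a|x|-C$ and $T^+(0,x)\leqslant|x|$. For all $w\geqslant0$ and $x\in\mb R^n$,
\begin{align}
c\Gamma(w,x)-C\leqslant T^\pm(w,x)-w&\leqslant C\Gamma(w,x)+C,\label{T-Order}\\
\Big|T^\pm(w,x)-w-nD(w)-\frac{|x|^2}{2\ell(w)}\Big|&\lesssim E(w)+\frac{|x|^2\sqrt{1+w}}{\ell(w)^2}+\frac{|x|^4}{\ell(w)^3}.\label{T-Sharp}
\end{align}
\end{prop}

\begin{proof}
\noindent\textbf{Step 1. The shape of the supersolution.}
Take $r\equiv1$ and $\Phi=\epsilon\sqrt{\epsilon^2+|\xi|^2}-\epsilon^2$, with $\epsilon$ small. Then \eqref{Shape} holds, $\theta<\epsilon$, and $H=\epsilon^2-\epsilon\sqrt{\epsilon^2-\theta^2}$. Consequently,
\begin{align*}
\frac{\theta^2}{2}+\frac{\theta^4}{8\epsilon^2}\leqslant H\leqslant\theta^2.
\end{align*}
Here $\psi_0=\beta H$, and $\beta^2\lesssim\lambda$ by Lemma~\ref{Lemma-Scalar}. With constants independent of $\epsilon$, \eqref{Q} gives
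\begin{align*}
\ml Q\geqslant-2\psi_0^2+\lambda\big(2H-\theta^2-5\theta^4\big)\geqslant\Big(\frac1{4\epsilon^2}-C\Big)\lambda\theta^4.
\end{align*}
Fixing $\epsilon$, we obtain
\begin{align}\label{Q-Plus}
\ml Q\geqslant c\lambda\varrho^4.
\end{align}

\smallskip
\noindent\textbf{Step 2. The shape of the subsolution.}
We let $r$ be a smooth function of $\theta^2$ with values in $[1,2]$. We require $r=1+2\theta^2$ for $\theta^2\leqslant\frac14$, $r\geqslant1+2\theta^2$ for $\theta^2\leqslant\frac12$, and $r=2$ for $\theta^2\geqslant\frac12$. In particular, $r\leqslant1+4\theta^2$.

If $\theta^2\leqslant\frac12$, then $r(1-\theta^2)\geqslant1$, so the first term in \eqref{Q} is nonpositive. If $\theta^2\geqslant\frac12$, that term is at most $2\theta^2\beta_2H$, which is $O(\lambda\theta^2H)$ by Lemma~\ref{Lemma-Scalar}. Since $0\leqslant\psi_0\leqslant r\beta H$, the second bracket in \eqref{Q} is at most
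\begin{align*}
2r(\alpha+\beta)H-\theta^2+2H\theta^2\leqslant2H-\theta^2+10H\theta^2.
\end{align*}
Thus there is $C_1\geqslant16$, independent of $\Phi$, such that
\begin{align*}
\ml Q\leqslant\lambda\big(2H-\theta^2+C_1H\theta^2\big).
\end{align*}
It therefore suffices to find $\Phi$ with
\begin{align}\label{H-Small}
H\leqslant\frac{\theta^2}{2+2C_1\theta^2}.
\end{align}
Indeed, this gives $H\leqslant\frac1{32}$ and
\begin{align}\label{Q-Minus}
\ml Q\leqslant-C_1\lambda H\theta^2\leqslant-c\lambda\varrho^4.
\end{align}

Take $\Phi=\epsilon^2-\epsilon\sqrt{\epsilon^2-|\xi|^2}$ up to the radius at which $\theta=a$. Continue $\Phi$ as a smooth convex radial function with $\theta\leqslant a+1$, in such a way that $\theta$ is constant for $|\xi|\geqslant\epsilon$. On the first part,
\begin{align*}
H=\frac{\theta^2}{1+\sqrt{1+\theta^2/\epsilon^2}}.
\end{align*}
On the second part, $H\leqslant\epsilon\theta$ and $a\leqslant\theta\leqslant a+1$. In both cases \eqref{H-Small} holds once $\epsilon$ is small in terms of $a$ and $C_1$. The remaining conditions in \eqref{Shape} are clear, and $H$ and $r$ are constant for $|\xi|\geqslant\epsilon$.

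\smallskip
\noindent\textbf{Step 3. The modulation.}
In either case, choose $k\geqslant1$ with $|\Delta\Phi-n|\leqslant kH$. Let $w_0\geqslant1$, $R(0)=\sqrt{w_0}$ and $\zeta:=\sqrt{w+w_0}/R$. We take
\begin{align*}
(\kappa,\nu):=\begin{cases}
(k,\,n)&\text{for }T^+,\\
\big(k(4\zeta-1),\,n+k\zeta\big)&\text{for }T^-,
\end{cases}
\end{align*}
and solve $R'=\beta+\kappa/R$. Whenever $\zeta=1$, we have $R'\geqslant1/R>(\sqrt{w+w_0})'$. Hence $R$ is global and $R\geqslant\sqrt{w+w_0}$. It follows that $0<\zeta\leqslant1$, $|\kappa|\leqslant3k$ and $|\zeta'|\lesssim h$. So \eqref{Modulation} holds with $C_0$ independent of $w_0$. Since $4H\leqslant1$, the expression $\Delta\Phi+\kappa H-\nu$ is nonnegative for $T^+$ and nonpositive for $T^-$.

Recall that $\Lambda\leqslant\sqrt\lambda$. By Young's inequality, the error in \eqref{Expansion} is at most
\begin{align*}
c\lambda\varrho^4+C_2(1+\lambda)h^2,
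\end{align*}
where $c$ is the constant in \eqref{Q-Plus} or \eqref{Q-Minus}. We take $\omega=-4C_2$ for $T^+$ and $\omega=4C_2$ for $T^-$. We then fix $w_0$ with $\sqrt{w_0}\geqslant\max\{R_*,2|\omega|\}$. Lemma~\ref{Lemma-Expansion} gives $\ml R\geqslant0$ for $T^+$ and $\ml R\leqslant0$ for $T^-$.

\smallskip
\noindent\textbf{Step 4. The size of $T^\pm$.}
At $w=0$ we have $T=R(0)\Phi(x/R(0))$, which gives the bounds on $T^\pm(0,x)$. Integrating the equation for $R$, we obtain
\begin{align*}
|R-\ell|\lesssim\sqrt{1+w}\ \ \text{and}\ \ R\approx\ell.
\end{align*}
Thus $|\nu h-n/\ell|+h^2\lesssim\sqrt{1+w}\,\ell^{-2}$, and so $S=nD+O(E)$. In particular, $S\lesssim1+D$ by Lemma~\ref{Lemma-DE}. Since $|\omega|h\leqslant\frac12$ and $\int_0^\infty\beta h^2<\infty$, we also have
\begin{align*}
S\geqslant\int_0^w\alpha h-|\omega|\int_0^w(\alpha+\beta)h^2\geqslant\frac12\int_0^w\alpha h-C\geqslant cD-C.
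\end{align*}
Finally, $G$ is bounded, $\Phi\approx|\xi|^2/(1+|\xi|)$, and $\Phi=\frac12|\xi|^2+O(|\xi|^4)$ on $\mb R^n$. Inserting these facts in \eqref{Ansatz} proves \eqref{T-Order} and \eqref{T-Sharp}.
\end{proof}

\section{The grow-up law}

\subsection{Proofs of Theorems \ref{Thm-Dichotomy} and \ref{Thm-Rate}}

Suppose that \eqref{Cone} holds, and take $v^-$ from Proposition~\ref{Prop-Barriers} with the same $a$. After a translation in time, Lemma~\ref{Lemma-Barrier}(i) applies to $v^-$. Hence there is $b^-$ such that
\begin{align}\label{Lower}
u(t,x)\geqslant Y(w)\ \ \text{whenever}\ \ t=b^-+T^-(w,x),\ w\geqslant0.
\end{align}
By \eqref{T-Order}, $u$ grows up. Together with Proposition~\ref{Prop-Ignite}, this proves Theorem~\ref{Thm-Dichotomy}.

Now let $u$ grow up. Then \eqref{Cone} holds by Lemma~\ref{Lemma-Ignition}, and so does \eqref{Lower}. If the data have compact support, Lemma~\ref{Lemma-Barrier}(ii) also gives $b^+$ such that, for $t\geqslant0$,
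\begin{align}\label{Upper}
|u(t,x)|\leqslant Y(w)\ \ \text{whenever}\ \ t=b^++T^+(w,x),\ w\geqslant0.
\end{align}

Let $t$ be large, let $|x|\leqslant\sqrt t$, and let $w$ solve $t=b^\pm+T^\pm(w,x)$. Since $\Gamma(w,x)\leqslant2\sqrt{1+w}+\sqrt t$, the bound \eqref{T-Order} gives $|t-w|\lesssim\sqrt t$. Consequently,
\begin{align*}
|\ell(t)-\ell(w)|\lesssim\sqrt t,\qquad\ell(t)\approx\ell(w),\qquad|D(t)-D(w)|+|E(t)-E(w)|\lesssim1.
\end{align*}
The last two terms in \eqref{T-Sharp} are $O(t^{3/2}\ell(t)^{-2})$. So is the error made by replacing $\ell(w)$ with $\ell(t)$ in $|x|^2/(2\ell)$. Since $\ell$ is increasing, $t^{3/2}\ell(t)^{-2}\lesssim E(t)$. Therefore
\begin{align*}
w=t-nD(t)-\frac{|x|^2}{2\ell(t)}+O\big(E(t)\big).
\end{align*}
With \eqref{Crude}, \eqref{Lower} and \eqref{Upper}, this proves part (i) of Theorem~\ref{Thm-Rate} and \eqref{Law}. The lower bound in \eqref{Matching} follows from part (i) and Lemma~\ref{Lemma-DE}. The upper bound follows from \eqref{Upper} and the first inequality in \eqref{T-Order}.\qed

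\begin{remark}
The bounds \eqref{Lower}, \eqref{Upper} and \eqref{T-Order} are global in space. For compactly supported data, the level $Y(w)$ reaches any point $x$ with a lag comparable to $\Gamma(w,x)$, up to additive constants.
\end{remark}

\subsection{The delay in terms of the nonlinearity}

Let $\ml O(s):=\int_0^s\frac{\dd r}{F_*(r)}$ be the truncated Osgood integral. Note that $\ml O(Y(t))=\int_0^t(1-\sigma)$.

\begin{lemma}[The Osgood integral as diffusion time]\label{Lemma-Osgood}
For $t\geqslant0$ and $s\geqslant1$,
\begin{align}\label{Osgood}
\tfrac13\ml O\big(Y(t)\big)\leqslant\int_0^t\alpha\leqslant\ml O\big(Y(t)\big)\ \ \text{and}\ \ \ml K(s)\lesssim\Psi(s)\lesssim\ml K(s)+\ml O(s).
\end{align}
\end{lemma}

\begin{proof}
Put $q:=1-\sigma$. Then $q'\leqslant1-q$ and $1+2\lambda=(2-q)/q$. By \eqref{Alpha-ODE},
\begin{align*}
(q\alpha)'\leqslant q-\alpha\ \ \text{and}\ \ \Big(\alpha-\frac q3\Big)'+(1+2\lambda)\Big(\alpha-\frac q3\Big)\geqslant\frac{2q}{3}\geqslant0.
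\end{align*}
We integrate the first inequality directly, and the second with the integrating factor $\ee^tY'^2$. This proves the first pair of bounds.

Let $P_*(s):=\int_0^sF_*$, which is comparable to $1+P(s)$ for $s\geqslant1$. Since $Y'$ is increasing, the energy identity gives
\begin{align*}
\tfrac12Y'^2\leqslant P_*(Y)\leqslant\tfrac12Y'^2+YY'.
\end{align*}
Using also $P_*(s)\geqslant\frac s2F_*(\frac s2)$, we obtain
\begin{align*}
\frac1{\sqrt{2P_*(s)}}\leqslant\Psi'(s)\leqslant\frac1{\sqrt{P_*(s)}}+\frac4{F_*(s/2)}.
\end{align*}
Integration gives the second pair.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Coro-Exact}]
Under the hypothesis of (i), Lemma~\ref{Lemma-DE} gives $E=o(D)+O(1)$. Thus (i) follows from \eqref{Law}.

For (ii), let $F_*(s)\geqslant c_0s$ for $s\geqslant0$, and fix $\tau>\max\{1,6/c_0\}$. We claim that $\sigma(t)\geqslant\ee^{-\tau}/(4\tau)$ for $t\geqslant\tau$. If not, \eqref{One-Sided} gives $\sigma\leqslant1/(4\tau)$, and hence $\lambda\leqslant1/(2\tau)$, on $[t-\tau,t]$. It follows that
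\begin{align*}
F_*\big(Y(t)\big)\leqslant2Y'(t)\leqslant6Y'(t-\tau)\leqslant\frac6\tau Y(t),
\end{align*}
which is a contradiction. By \eqref{Osgood}, we now have $B(t)\geqslant\int_0^t\sigma\gtrsim t$ for $t\geqslant1$. Hence $E$ and $t/\ell(t)$ are bounded, and $D(t)=\int_1^t\frac{\alpha}{B}+O(1)$. This proves \eqref{Bramson}.

For (iii), Theorem~\ref{Thm-Rate} and Lemma~\ref{Lemma-DE} reduce the claim to the equivalence of $D(\infty)<\infty$ and $\ml J(F)<\infty$. First,
\begin{align*}
D(\infty)<\infty\ \ \Leftrightarrow\ \ \int_0^\infty\frac{\alpha(t)}{1+t}\dd t<\infty.
\end{align*}
The forward implication holds because $\ell\lesssim1+t$. Conversely, convergence of the last integral forces $\int_0^t\alpha=o(t)$, and hence $\ell\approx1+t$. By \eqref{Osgood} and integration by parts, that integral converges if and only if
\begin{align}\label{Intermediate}
\int_1^\infty\frac{\dd s}{F(s)\Psi(s)}<\infty.
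\end{align}
Since $\ml K\lesssim\Psi$, the condition $\ml J(F)<\infty$ implies \eqref{Intermediate}. Conversely, \eqref{Intermediate} implies $\ml O=o(\Psi)$. Then $\Psi\lesssim\ml K$ by \eqref{Osgood}, and so $\ml J(F)<\infty$.
\end{proof}

\section{The position of the front}

\subsection{Propagation along the light cone}

\begin{lemma}[Doubling near the cone]\label{Lemma-Step}
Let $s\geqslant\max\{L,1\}$ satisfy $\delta:=150s/F(s)\leqslant1$, and let $\rho\geqslant4$ and $t_0\geqslant0$. Suppose that $u\geqslant s$ on
\begin{align*}
\ml Z(t_0,\rho):=\{t_0\leqslant t\leqslant t_0+1,\ |x|\leqslant\rho+t-t_0\}.
\end{align*}
Then $u\geqslant2s$ on $\ml Z(t_0+1,\rho+1-\delta)$.
\end{lemma}

\begin{proof}
Let $(t,x)\in\ml Z(t_0+1,\rho+1-\delta)$, and write $x=|x|e$ with $|e|=1$. For $t'\in[t_0,t_0+\frac12]$, put $\tau:=t-t'\in[\frac12,2]$ and $\rho':=\rho+t'-t_0$. Then $|x|\leqslant\rho'+\tau-\delta$.

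Let $|z|\leqslant\tau$ and $z\cdot e\geqslant\tau-\frac\delta4$. If $|x|\leqslant\tau$, then $|x-z|\leqslant4\leqslant\rho'$. If $|x|\geqslant\tau$, then
\begin{align*}
|x-z|^2\leqslant(|x|-\tau)^2+\tfrac12|x|\delta\leqslant(\rho'-\delta)^2+\tfrac12(\rho'+2)\delta\leqslant\rho'^2.
\end{align*}
So $(t',x-z)\in\ml Z(t_0,\rho)$ in both cases. By \eqref{Marginal}, these displacements $z$ carry mass at least $\frac{\delta}{8\ee}$. Hence
\begin{align*}
u(t,x)\geqslant-L+\frac{\delta F(s)}{16\ee}\geqslant2s.
\end{align*}
\end{proof}

We also need a Laplace transform of $K$. Let $|e|=1$, $\mu>0$ and $0<c\leqslant1$. The function $y(t)=\int\ee^{\mu z\cdot e/c}K(t,\mathrm dz)$ solves $y''+y'=\mu^2c^{-2}y$ with $y(0)=0$ and $y'(0)=1$. Therefore
\begin{align}\label{Laplace}
\int\ee^{-\mu(t-z\cdot e/c)}\dd K(t,z)=\frac1{\mu-\mu^2(c^{-2}-1)},
\end{align}
provided that the denominator is positive. Taking $c=1$, we see that the image of $K$ under $(t,z)\mapsto t-z\cdot e$ is Lebesgue measure on $[0,\infty)$.

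\subsection{Proof of Theorem \ref{Thm-Front}}

Let the data be supported in $\{|x|\leqslant\rho_0\}$.

\smallskip
\noindent\textbf{Step 1. Growth behind the front.}
Since $u$ grows up, for each $s$ there is $t_0$ such that $u\geqslant s$ on $\ml Z(t_0,4)$.

If $\sup F(s)/s=\infty$, there are arbitrarily large $s$ for which $\delta$ is arbitrarily small. Iterating Lemma~\ref{Lemma-Step} at the fixed level $s$ gives $u\geqslant s$ for $|x|\leqslant(1-\delta)(t-t_0)$. This proves the second half of (i).

If $\int_1^\infty\frac{\dd s}{F(s)}<\infty$, then $\sum_j2^j/F(2^j)<\infty$. We iterate the lemma at the levels $2^j$, starting from a large $j$. The losses $\delta$ have a finite sum, so $u\gtrsim2^t$ on $\{|x|\leqslant t-C\}$ for large $t$. This proves the first half of (ii).

\smallskip
\noindent\textbf{Step 2. Decay ahead of a slow front.}
Suppose that $F(s)\leqslant As$ for all $s\geqslant0$. Put $\mu:=A+2$, and choose $c<1$ so that the denominator in \eqref{Laplace} equals $A+1$. For a unit vector $e$, the function $g:=\ee^{\mu(t-x\cdot e/c)}$ then satisfies $K*g=g/(A+1)$.

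Let $\chi$ be the cut-off from the proof of Lemma~\ref{Lemma-Barrier}. For $t\geqslant1$, we have $\ulin=K*\ml P(\chi(t)\ulin)$, and the source here is bounded with compact support. Hence $|\ulin|\leqslant Cg$ for $t\geqslant0$, uniformly in $e$. On any finite time interval, the number $M:=\sup|u|/g$ is finite, and \eqref{Duhamel} gives $M\leqslant C+\frac{A}{A+1}M$. Thus
\begin{align*}
|u(t,x)|\lesssim\ee^{\mu(t-|x|/c)}.
\end{align*}
Any speed in $(c,1)$ now gives the first half of (i).

\smallskip
\noindent\textbf{Step 3. Decay near the light cone.}
Suppose that $\int_1^\infty\frac{\dd s}{F(s)}=\infty$. Then the solution of $U'=F_*(U)$ with $U(0)=L$ is global. Put $\eta:=t-x\cdot e+\rho_0$. By the observation after \eqref{Laplace},
\begin{align*}
U(\eta)=L+K*\big(\ind_{\{\eta\geqslant0\}}F_*(U(\eta))\big)\ \ \text{for}\ \ \eta\geqslant0.
\end{align*}
We apply \eqref{Gronwall} on $\{t\geqslant0,\ |x|\leqslant t+\rho_0\}$ and obtain $|u|\leqslant U(\eta)$ there, for every $e$. Hence
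\begin{align*}
M(t,\eta):=\sup\big\{|u(t,x)|:|x|\geqslant t+\rho_0-\eta\big\}
\end{align*}
is at most $U(\eta)$ for $\eta\geqslant0$, and it vanishes for $\eta<0$. Since $|x-z|\geqslant|x|-z\cdot\frac{x}{|x|}$ and $K$ is radial, \eqref{Duhamel} gives
\begin{align*}
M(t,\eta)\leqslant\|\ulin(t,\cdot)\|_{L^\infty}+\int_{\{\tau<t\}}F\big(M(t-\tau,\eta-\tau+z_1)\big)\dd K(\tau,z).
\end{align*}
Let $M(\eta):=\limsup_{t\to\infty}M(t,\eta)$. The set $\{\tau-z_1\leqslant\eta\}$ has finite $K$-measure. Hence \eqref{Linear} and Fatou's lemma yield
\begin{align*}
M(\eta)\leqslant\int_0^\eta F\big(M(\eta')\big)\dd\eta'.
\end{align*}
Since $F$ is locally Lipschitz and $F(0)=0$, it follows that $M\equiv0$. This completes the proof of (ii).

\smallskip
\noindent\textbf{Step 4. The limit shape.}
Let $b$ be as in Lemma~\ref{Lemma-Barrier}(ii). For $p\in\mb R^n$ with $|p|<1$, put
\begin{align*}
w:=\frac{t-b-p\cdot x}{\sqrt{1-|p|^2}}.
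\end{align*}
Then $w_t\geqslant1$ and $w_t^2-|\nabla w|^2=1$. By \eqref{Phase}, the admissible function $Y(w)$ satisfies the hypotheses of that lemma. Taking $p=x/(t-b)$ gives $\Psi(|u|)\leqslant\sqrt{(t-b)^2-|x|^2}$, which is the upper bound in (iii).

For the lower bound, note that $1-\sigma\leqslant\sqrt{2Y/F_*(Y)}\to0$, so that $\lambda\to\infty$. Fix $c,\epsilon\in(0,1)$. By (i), we have $u\to\infty$ uniformly on $\{|x|\leqslant ct\}$. In particular, \eqref{Cone} holds with $a=1/c$. With $t':=t-b''$, define
\begin{align*}
w:=(1-\epsilon)\Big(\sqrt{t'^2-|x|^2/c^2}-\epsilon t'\Big)-1\ \ \text{for}\ \ t'\geqslant|x|/c.
\end{align*}
Let $v:=Y(w)$, extended by zero. On $\{w\geqslant0\}$, the first and second derivatives of $w$ are bounded independently of $b''$, and
\begin{align*}
w_t^2-|\nabla w|^2\leqslant(1-\epsilon)^2.
\end{align*}
By \eqref{Phase}, there is $w_1$ such that $\ml Pv\leqslant F_*(v)$ on $\{w\geqslant w_1\}$. On $\{0\leqslant w\leqslant w_1\}$, the function $\ml Pv$ is bounded independently of $b''$. Hence $\ml Pv\leqslant F_*(u)$ there if $b''$ is large. Lemma~\ref{Lemma-Barrier}(i) now gives $\Psi(|u|)\geqslant w$ on $\{w\geqslant0\}$. We divide by $t$, let $t\to\infty$, and then let $\epsilon\to0$ and $c\to1$. This proves (iii).\qed

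\end{document}
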